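# The taut polynomial, transversals and the Euler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlak proved that the taut polynomial of a veering triangulation is an Alexander polynomial twisted by the edge-orientation homomorphism. We extend this to a module isomorphism, valid in every regular cover, for the stable lamination of any transitive pseudo-Anosov flow, with or without perfect fits. We then show that the twist lifts to $\mathbb Z/4$ and is determined, up to signs of variables, by an Euler class. So up to these signs the taut polynomial is the untwisted Alexander polynomial unless first homology has an element of order four. Every torsion subgroup with such an element occurs in a counterexample. Finally, we remove the orientability hypothesis from the Dehn filling formulas, and express every Teichmüller polynomial through untwisted Alexander polynomials.

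## 1. Introduction

Veering triangulations, introduced by Agol [A], encode pseudo-Anosov flows which have no perfect fits relative to a chosen set of closed orbits. Landry, Minsky and Taylor [LMT1] assigned to a veering triangulation $\mathcal V$ its *taut module* and the order of that module, the *taut polynomial* $\Theta_{\mathcal V}$. For layered $\mathcal V$ they recovered McMullen's Teichmüller polynomial [M1].

Throughout, $M$ is a compact, connected, oriented 3-manifold with nonempty toroidal boundary, and veering triangulations are finite and transverse taut. We write $T_M$ for the torsion subgroup of $H_1(M;\mathbb Z)$, set $H_M=H_1(M;\mathbb Z)/T_M$, and let $\pi:\pi_1(M)\to H_M$ be the projection. Polynomials are compared up to units. The main theorem of Parlak [P1, Theorem 5.7] is
$$\Theta_{\mathcal V}=\Delta_M^{\omega\otimes\pi},\tag{1.1}$$
where $\omega:\pi_1(M)\to\{\pm1\}$ is the edge-orientation homomorphism. It has since been used to construct vanishing taut polynomials [P2] and to study their profinite invariance [CMUY].

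Our first result dispenses with the triangulation. Call a lamination $\mathcal L\subset M$ *spinal* if it is nowhere dense and $M-\mathcal L$ is an open collar of $\partial M$. Its coorientations define a homomorphism $\omega$. Let $\mathcal T$ denote McMullen's module of transversals.

**Theorem 3.1.** *Let $\mathcal L\subset M$ be spinal, let $q:\pi_1(M)\to G$ be any epimorphism, and let $\mathcal L^q$ be the preimage of $\mathcal L$ in the corresponding cover. Then, as $\mathbb Z[G]$-modules,*
$$\mathcal T(\mathcal L^q)\cong H_1(M,\partial M;\omega\otimes q).$$
*If $G$ is free abelian of positive rank, this module has order $\Delta_M^{\omega\otimes q}$.*

This applies to every transitive pseudo-Anosov flow drilled along a nonempty finite set of closed orbits containing the singular ones. Perfect fits are allowed and $M$ need not be hyperbolic. When the drilled flow has a veering triangulation, it follows that the taut module is McMullen's module. In [LMT1] this was shown for layered triangulations.

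Next we identify the twist. Parlak showed that $\Theta_{\mathcal V}$ equals $\Delta_M$ up to signs of variables when the maximal free abelian cover is edge-orientable, in particular when $|T_M|$ is odd [P1, Corollaries 5.14, 5.16]. A similar absence of 2-torsion is used for Anosov flows in [GLP, Appendix B]. Let $e(\mathcal V)\in H^2(M;\mathbb Z)$ be the Euler class of the plane field tangent to the faces of $\mathcal V$, and let $\beta$ be the integral Bockstein.

**Theorem 4.3.** *We have $e(\mathcal V)=\beta\omega$, and $\omega$ lifts to a homomorphism to $\mathbb Z/4$. Consequently:*

1. *Up to signs of variables, $\Theta_{\mathcal V}$ depends only on $M$ and $e(\mathcal V)$, and takes at most $|2T_M/4T_M|$ values on $M$.*
2. *If $e(\mathcal V)=0$, then $\Theta_{\mathcal V}(h_1,\dots,h_r)=\Delta_M(\pm h_1,\dots,\pm h_r)$ for a suitable choice of signs.*
3. *If $T_M$ has no element of order four, then $e(\mathcal V)=0$.*

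We claim no novelty for the consequence $2e(\mathcal V)=0$; the order of this class is among the data of the Veering Census [GSS]. The number of veering triangulations of $M$ is now known to be finite [BTZ], with a bound in terms of contact structures. Part (1) bounds the number of polynomials in terms of homology.

Theorem 5.2 proves the converse of (2) when $\mathcal V$ is layered or $b_1(M)=1$. In the remaining cases we prove a converse only for the taut module, and only when $\Theta_{\mathcal V}\ne0$. In Theorem 5.4 we realise every nontrivial character of a finite abelian group that Theorem 4.3 allows. This makes the criterion exact.

**Corollary 5.5.** *Let $T$ be a finite abelian group. There is a veering triangulation $\mathcal V$ of a manifold with $T_M\cong T$, such that $\Theta_{\mathcal V}\neq\Delta_M(\pm h_1,\dots,\pm h_r)$ for every choice of signs, if and only if $T$ has an element of order four.*

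We then consider a Dehn filling $N$ of $M$. The formulas of [P1, Theorem 6.3] require $\omega$ to factor through $H_N$ and the core curves to be nontrivial in $H_N$. Theorem 6.1 removes both assumptions. The first one matters, because it excludes every fibred face with an odd-pronged singular orbit, as does McMullen's earlier comparison [M1, Theorem 7.1]. We obtain the following.

**Corollary 7.1.** *Let $F$ be a fibred face of a hyperbolic 3-manifold $N$, with singular orbits $\ell_j$ having $p_j$ prongs. If the stable lamination is not transversely orientable in the maximal free abelian cover, then*
$$\Theta_F=\frac{\widehat\Delta_N}{\Delta_N}\prod_{p_j\ \mathrm{even}}\big([\ell_j]-\omega(\ell_j)\big).$$
*Here $\widehat\Delta_N\in\mathbb Z[H_N]$ is the untwisted Alexander polynomial of the branched double cover of $N$ which coorients the lamination. If $b_1(N)\ge2$ then, with no orientability assumption,*
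$$\Theta_F\equiv\Delta_N\prod_j([\ell_j]-1)\pmod 2.$$

For a single monodromy, the homology of the orientation cover was used in this way by Birman, Brinkmann and Kawamuro [BBK]. We end with a homological criterion for the existence of orientable fibred classes (Theorem 7.2).

## 2. Twisted Alexander polynomials

Let $Y$ be a compact, connected, oriented 3-manifold with empty or toroidal boundary. Let $\phi:\pi_1(Y)\to H$ be an epimorphism onto a free abelian group with basis $h_1,\dots,h_s$, $s\geq1$, and let $\chi:\pi_1(Y)\to\{\pm1\}$ be a homomorphism. Put $\alpha=\chi\otimes\phi$, so that $\alpha(g)=\chi(g)\phi(g)\in\mathbb Z[H]$.

The *order* of a $\mathbb Z[H]$-module is the greatest common divisor of its zeroth Fitting ideal, and $\Delta_Y^\alpha$ is the order of $H_1(Y;\alpha)$. If $\chi=\sigma\circ\phi$ for some $\sigma:H\to\{\pm1\}$, then $\Delta_Y^\alpha$ is obtained from $\Delta_Y^\phi$ by substituting $\sigma(h_i)h_i$ for $h_i$.

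The elements $\alpha(g)-1$ generate the ideal
$$I^\alpha=\begin{cases}(h_1-\sigma(h_1),\dots,h_s-\sigma(h_s))&\text{if }\chi=\sigma\circ\phi,\\(2,h_1-1,\dots,h_s-1)&\text{if $\chi$ does not factor through $\phi$.}\end{cases}$$
Its greatest common divisor $\delta^\alpha$ is $h_1-\sigma(h_1)$ if $s=1$ and $\chi$ factors, and is $1$ otherwise.

Let $\tau^\alpha(Y)$ be the Reidemeister torsion over the fraction field $Q$ of $\mathbb Z[H]$, set to zero if the complex is not acyclic. We use the following standard facts [Tu, FV].

* **(T1)** $\tau^\alpha(Y)=\Delta_Y^\alpha/\delta^\alpha$ if $\partial Y\ne\emptyset$, and $\tau^\alpha(Y)=\Delta_Y^\alpha/(\delta^\alpha)^2$ if $Y$ is closed. Both $\tau^\alpha(Y)$ and $\Delta_Y^\alpha$ are invariant under $h\mapsto h^{-1}$.
* **(T2)** Torsion is multiplicative in short exact sequences of based acyclic complexes. A torus on which $\alpha$ is nontrivial has torsion $1$. A solid torus whose core satisfies $\alpha(\ell)\neq1$ has torsion $(\alpha(\ell)-1)^{-1}$.
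* **(T3)** If $\partial Y\neq\emptyset$, a spine gives a presentation of $\pi_1(Y)$ with generators $x_0,\dots,x_n$ and $n$ relators. Let $A_j$ be its Fox matrix with the column of $x_j$ deleted. Then $\det\alpha(A_j)=\pm\tau^\alpha(Y)(\alpha(x_j)-1)$ for all $j$.

**Lemma 2.1** (compare [M2, Theorem 5.1]). *If $\partial Y\neq\emptyset$, the zeroth Fitting ideal of $H_1(Y,\partial Y;\alpha)$ is $\Delta_Y^\alpha\cdot(\delta^\alpha)^{-1}I^\alpha$. In particular this module has order $\Delta_Y^\alpha$.*

*Proof.* By duality the module is $H^2(Y;\alpha)$. Computed on the spine, it is presented by the Fox matrix with $h$ replaced by $h^{-1}$. By (T3), the maximal minors of the Fox matrix generate $\tau^\alpha(Y)I^\alpha$. Both factors are invariant under $h\mapsto h^{-1}$. Now apply (T1). ∎

## 3. The taut module and the module of transversals

### 3.1. Spinal laminations

Let $\mathcal L$ be a spinal lamination in the interior of $M$. A *box* is an open set $U\cong D\times(0,1)$, with $D$ an open disc, which meets $\mathcal L$ in plaques $D\times K$, where $K\subset(0,1)$ is compact, totally disconnected and possibly empty. Boxes form a basis of the topology of the interior. An inclusion of boxes $U'\subset U$ induces a local homeomorphism $K'\to K$.

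The two sides of the leaves form a double cover of $\mathcal L$, which extends to a neighbourhood of $\mathcal L$. Since $M-\mathcal L$ is a collar, $\mathcal L$ has arbitrarily small neighbourhoods which are deformation retracts of $M$. So the double cover extends uniquely to $M$. This defines $\omega:\pi_1(M)\to\{\pm1\}$ and a local system $\mathbb Z^\omega$. At a point of $\mathcal L$, the two generators of the stalk are the two sides of the leaf.

A *transversal* is the graph, in a box, of a continuous map $C\to D$, where $C\subset K$ is compact and open. Following [M1, Section 2], $\mathcal T(\mathcal L)$ is the abelian group generated by transversals, subject to two relations. The class of a transversal is additive under disjoint union, and two graphs over the same $C$ in the same box have the same class. The same definition applies in a regular cover, where the deck group acts.

### 3.2. The module of transversals

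Identifications of groups of transversals with top-degree cohomology are familiar for tiling spaces [FHK]. The following is a twisted, Alexander-dual version.

**Theorem 3.1.** *For every epimorphism $q:\pi_1(M)\to G$ there is an isomorphism of $\mathbb Z[G]$-modules $\mathcal T(\mathcal L^q)\cong H_1(M,\partial M;\omega\otimes q)$. If $G$ is free abelian of positive rank, this module has order $\Delta_M^{\omega\otimes q}$.*

*Proof.* Let $Y$ be the interior of the cover $M^q$. For an open set $W\subset Y$ put
$$\mathcal H(W)=H_1(W,W-\mathcal L^q;\mathbb Z^\omega).$$
The complement of $\mathcal L^q$ is a collar, so
$$\mathcal H(Y)\cong H_1(M^q,\partial M^q;\mathbb Z^\omega)=H_1(M,\partial M;\omega\otimes q).$$

*Step 1: one box.* Let $U$ be a box and $k\in K$. The group $H_1(U,U-D\times\{k\};\mathbb Z^\omega)$ is infinite cyclic. It has a canonical generator: a short arc crossing the plaque, with coefficient the side into which it points. Reversing the arc changes both signs, so the generator does not depend on its direction. Thus each element of $\mathcal H(U)$ defines an integer function on $K$.

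This identifies $\mathcal H(U)$ with the group $C(K,\mathbb Z)$ of locally constant functions. Indeed, with constant coefficients the relative group is $\widetilde H_0((0,1)-K)$. It has a basis of upward arcs from the lowest gap of $K$ to each other gap. These arcs give the indicator functions of the nonempty clopen initial segments of $K$, which form a basis of $C(K,\mathbb Z)$. The twisting only multiplies the functions by a locally constant sign.

Since the generators are canonical, an inclusion $U'\subset U$ induces summation over the fibres of $K'\to K$.

*Step 2: gluing.* As $\mathcal L^q$ is nowhere dense, $H_0(W,W-\mathcal L^q;\mathbb Z^\omega)=0$ for every open $W$. The bottom row of the Mayer–Vietoris spectral sequence of an open cover $\{W_i\}$ of $W$ therefore vanishes. This gives an exact sequence
$$\bigoplus_{i,j}\mathcal H(W_i\cap W_j)\to\bigoplus_i\mathcal H(W_i)\to\mathcal H(W)\to0 .$$
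Apply it to the cover of $Y$ by all boxes, and then to the cover of each intersection of two boxes by the boxes it contains. We find that $\mathcal H(Y)$ is the colimit of the groups $C(K,\mathbb Z)$ over inclusions of boxes.

*Step 3: transversals.* Send the indicator function of $C\subset K$ to the class of any graph over $C$. This respects an inclusion $U'\subset U$. To see this, cut $K'$ into clopen pieces on which $K'\to K$ is injective; a graph over such a piece is a transversal of both boxes. So we obtain a map from the colimit to $\mathcal T(\mathcal L^q)$.

Conversely, send a transversal in a box to its indicator function. A transversal of two boxes splits into finitely many pieces, each a transversal of a box contained in both. Hence its image in the colimit is well defined. The two relations are respected, and the two maps are mutually inverse.

All these constructions commute with deck transformations. The last assertion follows from Lemma 2.1. ∎

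### 3.3. Flows and veering triangulations

Let $\Psi$ be a transitive pseudo-Anosov flow on a closed oriented 3-manifold. Let $\mathcal C$ be a nonempty finite set of closed orbits containing the singular ones, and let $M$ be its exterior. Splitting the stable foliation along the leaves through $\mathcal C$ gives a lamination $\mathcal L$ whose complementary regions are open solid tori with cores $\mathcal C$ [GO]. The split leaves are dense, so $\mathcal L$ is nowhere dense. Thus $\mathcal L$ is spinal in $M$. The same holds for the suspended stable lamination of a fibred hyperbolic manifold, with or without cusps, once the singular orbits are drilled.

We recall some facts about a veering triangulation $\mathcal V$ from [P1, Sections 3, 4]. Every face has one *upper large* edge and two small ones. In a tetrahedron, the large edge of both bottom faces is the bottom diagonal. The large edges of the top faces are the two opposite equatorial edges having the colour of the top diagonal.

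A face is *edge-oriented* if its small edges form a directed path with the same initial and terminal vertices as its large edge. Each tetrahedron has two edge-orientations, and gluing them gives the double cover which defines $\omega$.

The taut module $\mathcal E^q(\mathcal V)$ of a regular cover is generated by the edges of that cover. In each face, the large edge equals the sum of the small ones. The proof of (1.1) in [P1] gives
$$\mathcal E^q(\mathcal V)\cong H_1(M,\partial M;\omega\otimes q).\tag{3.2}$$
Indeed, with coefficients in $\mathbb Z^\omega$ each edge has a canonical generator, and the cellular boundary of a face is, up to sign, its relation.

If $\Psi$ has no perfect fits relative to $\mathcal C$, the Agol–Guéritaud construction gives a veering triangulation of $M$ [LMT2, Section 4]. Its edge-orientation homomorphism is the coorientation homomorphism of $\mathcal L$ [P1, Section 3.4]. Theorem 3.1 and (3.2) give the following.

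**Corollary 3.3.** *For every $(\Psi,\mathcal C)$, the order of $\mathcal T(\mathcal L^\pi)$ is $\Delta_M^{\omega\otimes\pi}$. If $(\Psi,\mathcal C)$ has a veering triangulation $\mathcal V$, layered or not, then $\mathcal E^q(\mathcal V)\cong\mathcal T(\mathcal L^q)$ for every $q$.* ∎

## 4. The edge-orientation homomorphism and the Euler class

We identify homomorphisms to $\{\pm1\}$ with classes in $H^1(\,\cdot\,;\mathbb Z/2)$.

**Lemma 4.1.** *Let $P$ be an oriented plane field on a compact oriented 3-manifold $Y$, let $L\subset P$ be a line field, and put $w=w_1(L)$. Then $e(P)=\beta w$, and $w$ lifts to $H^1(Y;\mathbb Z/4)$.*

*Proof.* Rotation by a right angle gives $P\cong L\otimes\mathbb C$. Hence $e(P)=c_1(L\otimes\mathbb C)=\beta w$; the last equality holds for the tautological bundle over $\mathbb{RP}^\infty$, and so in general. By Stiefel's theorem $TY\cong P\oplus\mathbb R$ is trivial, so $0=w_2(P)=w^2$. Finally, $w^2=\mathrm{Sq}^1w$ is the obstruction to lifting $w$ to $\mathbb Z/4$. ∎

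The taut structure smooths the 2-skeleton of $\mathcal V$ into a cooriented branched surface [La]. Each tetrahedron is swept out by ideal quadrilaterals spanning its equator, running from its two bottom faces to its two top faces. Their tangent planes form an oriented plane field $P$ on $M$. We put $e(\mathcal V)=e(P)\in H^2(M;\mathbb Z)$.

**Lemma 4.2.** *The plane field $P$ contains a line field $L$ with $w_1(L)=\omega$.*

*Proof.* Consider line fields on an ideal polygon which are tangent to its sides. Such a field has an integer *index* at each ideal vertex. This is the number of half-turns it makes, relative to the radial direction, along an arc cutting off that vertex. Indices add when polygons are glued along a side.

Two such fields differ by a map to $\mathbb{RP}^1$ which is constant on the sides, so by a class in the first cohomology of the polygon relative to its sides. The arcs cutting off the vertices detect this class. Hence fields with equal indices are homotopic relative to the sides.

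Foliate each face by arcs joining the ends of its large edge, sweeping from the large edge to the union of the small edges. Let $L$ be tangent to this foliation and to all three edges. Its index is $0$ at the ends of the large edge and, fixing the sign convention, $1$ at the opposite vertex.

Now fix a tetrahedron, and let $u,u'$ be the ends of its top diagonal. In the two bottom faces, the vertices opposite the large edge are $u$ and $u'$. In the two top faces the large edges are opposite sides of the equator, so one contains $u$ and the other contains $u'$. The vertices opposite them are $u'$ and $u$.

On both the top and the bottom quadrilateral, $L$ therefore has index $1$ at $u$ and $u'$, and index $0$ at the other two vertices. A homotopy relative to the equator extends $L$ over the tetrahedron.

An orientation of $L$ on a face is the same as an edge-orientation of that face. So the orientation cover of $L$ is the edge-orientation cover. ∎

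**Theorem 4.3.** *We have $e(\mathcal V)=\beta\omega$, and $\omega$ lifts to $\mathbb Z/4$. Consequently:*

1. *Up to signs of variables, $\Theta_{\mathcal V}$ depends only on $M$ and $e(\mathcal V)$, and takes at most $|2T_M/4T_M|$ values on $M$.*
2. *The class $e(\mathcal V)$ vanishes if and only if $\omega=\sigma\circ\pi$ for some $\sigma:H_M\to\{\pm1\}$. In that case $\Theta_{\mathcal V}=\Delta_M(\sigma(h_1)h_1,\dots,\sigma(h_r)h_r)$.*
3. *If $T_M$ has no element of order four, then $e(\mathcal V)=0$.*

*Proof.* The first sentence follows from Lemmas 4.1 and 4.2.

The kernel of $\beta$ consists of the reductions of integral classes. These are the characters which factor through $H_M$, or equivalently are trivial on $T_M$. Multiplying $\omega$ by such a character changes $\Delta_M^{\omega\otimes\pi}$ only by signs of variables. With (1.1), this proves (2) and the first half of (1). It also shows that $e(\mathcal V)$ and $\omega|_{T_M}$ determine each other.

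Since $\omega$ lifts to $\mathbb Z/4$, it is trivial on the subgroup $T_M[2]$ of elements of order at most two. So $\omega|_{T_M}$ factors through
$$T_M/(2T_M+T_M[2])\cong 2T_M/4T_M.$$
This gives the bound in (1). The group on the right is trivial when $T_M$ has no element of order four, which gives (3). ∎

**Remark 4.4.** The theorem also holds for the polynomial of any pair $(\Psi,\mathcal C)$ in Corollary 3.3. Take $P$ to be the normal bundle of the flow and $L$ the unstable direction.

## 5. The taut polynomial and the untwisted Alexander polynomial

### 5.1. Nonzero Euler class

A primitive fibred class is *orientable* if its monodromy has orientable invariant laminations. We need an observation from [P1, Section 7.4].

**Lemma 5.1.** *Let $F$ be a fibred face of a hyperbolic manifold $N$, and let $M$ be the exterior of its singular orbits. A primitive class $\xi$ in the open cone over $F$ is orientable if and only if $\omega=1$ or $\omega=(-1)^\xi$ on $\pi_1(M)$. Every nontrivial $\sigma:H_N\to\{\pm1\}$ equals $(-1)^\xi$ for some primitive $\xi$ in the open cone.*

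*Proof.* Orientability means that $\omega$ is trivial on the fundamental group of the punctured fibre, which is the kernel of $\xi$ on $\pi_1(M)$. For the second claim, the open cone contains an integral class with the parity prescribed by $\sigma$. Its divisibility is odd, so the primitive class on the same ray has the same parity. ∎

**Theorem 5.2.** *Suppose that $e(\mathcal V)\neq0$.*

1. *If $b_1(M)=1$ or $\mathcal V$ is layered, then $\Theta_{\mathcal V}\ne\Delta_M(\pm h_1,\dots,\pm h_r)$ for every choice of signs.*
2. *The zeroth Fitting ideal of the taut module $\mathcal E^\pi(\mathcal V)$ is $\Theta_{\mathcal V}\cdot(2,h_1-1,\dots,h_r-1)$. If $\Theta_{\mathcal V}\neq0$, this module is not obtained from $H_1(M,\partial M;\pi)$ by changing signs of variables.*

*Proof.* (1) Suppose that $\Theta_{\mathcal V}=\Delta_M(\sigma(h_1)h_1,\dots,\sigma(h_r)h_r)$.

First let $b_1(M)=1$. We use the parity theorem of Friedl, Kim and Kitayama [FKK]. It concerns an irreducible manifold with toroidal boundary, other than a solid torus, and an integral class $\xi$ which is nontrivial on each boundary torus. If the torsion twisted by $\xi$ and a self-dual $d$-dimensional representation is nonzero, then its degree is congruent modulo two to $d$ times the Thurston norm of $\xi$.

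Here $M$ is hyperbolic with one cusp, so the theorem applies to the generator of $H^1(M;\mathbb Z)$. Also $\Delta_M\ne0$, since $\Delta_M(1)=\pm|T_M|$. By (T1),
$$\tau^\pi(M)=\Delta_M/(h_1-1),\qquad \tau^{\omega\otimes\pi}(M)=\Theta_{\mathcal V}.$$
By our supposition these degrees differ by one, a contradiction.

Now let $\mathcal V$ be layered and $b_1(M)\ge2$. We argue as at the end of [P1]. Choose a primitive $\xi$ in the open fibred cone, with $\sigma=(-1)^\xi$ if $\sigma\neq1$. Then $\xi(\Theta_{\mathcal V})(t)=\xi(\Delta_M)(\pm t)$.

The stretch factor $\lambda$ of the monodromy is a root of the left side [M1, Theorem 5.1; LMT1]. Roots of $\xi(\Delta_M)$ are eigenvalues of the monodromy on the first homology of the fibre, so $\lambda$ or $-\lambda$ is such an eigenvalue. By [BB, Lemma 4.3] this forces $\xi$ to be orientable. Lemma 5.1 then gives $e(\mathcal V)=0$, a contradiction.

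(2) The first assertion follows from (3.2) and Lemma 2.1. After any change of signs, the Fitting ideal of $H_1(M,\partial M;\pi)$ is its order times an ideal $J$ with $\mathbb Z[H_M]/J$ equal to $0$ or $\mathbb Z$. For the taut module the corresponding quotient is $\mathbb Z/2$. When the order is nonzero, $J$ is an invariant of the module. ∎

### 5.2. Realising the twist

A *perfect fit rectangle* is a properly embedded copy of $[0,1]^2-\{(1,1)\}$ in the orbit space, foliated as a product. A flow has no perfect fits relative to $\mathcal C$ if every such rectangle meets a lift of $\mathcal C$. Tsang showed that one extra orbit suffices to achieve this [Ts]. We need to control its homology class.

**Lemma 5.3.** *A transitive Anosov flow on a closed 3-manifold $N$ with finite $H_1(N;\mathbb Z)$ has a null-homologous closed orbit $c$ relative to which it has no perfect fits.*

*Proof.* By local product structure and compactness there are $\delta,\epsilon>0$ with the following properties. Two arcs of length at most $\delta$, issuing from a point of $\widetilde N$ along its strong stable and strong unstable leaves, span a compact rectangle in the orbit space. If both have length $\delta$, the preimage of this rectangle contains an $\epsilon$-ball.

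Let $R$ be a perfect fit rectangle, and let $x$ lie on the orbit at its corner $(0,0)$. The two compact sides of $R$ lift to strong stable and unstable arcs issuing from $x$. Move $x$ along its orbit until the stable arc has length $\delta$. The unstable arc is then longer than $\delta$, since otherwise $R$ would lie in a compact rectangle. So the preimage of $R$ contains an $\epsilon$-ball. It thus suffices to find a null-homologous closed orbit meeting every $\epsilon$-ball in $N$.

By transitivity there are distinct closed orbits $c_0,c_1$ which are as dense as we wish. Join them by a very short arc, and let $n$ be a large multiple of $|H_1(N;\mathbb Z)|$. Consider the closed pseudo-orbit which runs $n$ times round $c_0$, crosses the arc, runs $n$ times round $c_1$, and crosses back. It is shadowed by a homotopic periodic trajectory $c$. This meets every $\epsilon$-ball and has class $n[c_0]+n[c_1]=0$.

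Apart from a time bounded independently of $n$, the trajectory consists of one long stretch in a small neighbourhood of $c_0$ and one long stretch in a disjoint neighbourhood of $c_1$. For large $n$ it is therefore not a multiple cover of a shorter orbit. ∎

**Theorem 5.4.** *Let $T$ be a finite abelian group and $\chi:T\to\{\pm1\}$ a nontrivial character. There is a veering triangulation of a manifold $M$ with $(T_M,\omega|_{T_M})\cong(T,\chi)$ if and only if $\chi$ is trivial on all elements of order two. In that case $M$ can be chosen with $b_1(M)=1$.*

*Proof.* Necessity follows from Theorem 4.3.

For sufficiency, decompose $T$ into cyclic groups of prime power order. Among the generators with $\chi=-1$, choose one of least order and add it to the others with $\chi=-1$. After inserting trivial summands we have
$$T=\mathbb Z/4a\ \oplus\ \bigoplus_{i=1}^{2g}\mathbb Z/k_i,\qquad g\ge1,\quad k_i\geq 1.$$
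Here $a\geq1$ is a power of two, and $\chi$ is nontrivial on the first summand only.

*Step 1: a geodesic flow.* Let $\Sigma$ be the connected sum of $\mathbb{RP}^2$ and $g$ tori, with a cone point of order $a$ (none if $a=1$) and a hyperbolic metric. Its unit tangent bundle $N_0$ is a closed orientable manifold, and the geodesic flow is transitive and Anosov. The stable foliation is transverse to the Seifert fibres. So its coorientation homomorphism $\omega$ is pulled back from the orientation character of $\Sigma$.

The Seifert presentation gives $H_1(N_0;\mathbb Z)=\mathbb Z^{2g}\oplus T_0$, where
$$T_0=\langle v,y,z\mid 2z=0,\ ay=z,\ 2v+y=bz\rangle$$
for some $b\in\{0,1\}$. Here $z$ is the regular fibre, $y$ goes round the cone point, and $v$ lies over the cross-cap. So $|T_0|=4a$ and $\omega(v)=-1$.

If $a$ is even, then $z=a(bz-2v)=-2av$ and $y=bz-2v$, so $v$ generates $T_0$. If $a=1$, Lemma 4.1 applied to the flow shows that $2v\neq0$, so again $v$ generates. Thus $T_0\cong\mathbb Z/4a$.

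*Step 2: surgery.* Let $\gamma_1,\dots,\gamma_{2g}$ be closed orbits lying over the geodesics in the classes of the standard curves on the handles. They satisfy $\omega(\gamma_i)=1$ and form a basis of a complement of $T_0$. Let $X$ be their exterior.

By Poincaré duality, intersection with the $\gamma_i$ maps $H_2(N_0;\mathbb Z)$ onto $\mathbb Z^{2g}$. So every meridian $\mu_i$ is null-homologous in $X$, and $H_1(X;\mathbb Z)\cong H_1(N_0;\mathbb Z)$.

Let $\lambda_i$ be the longitude cut out by the stable leaf of $\gamma_i$. Fill $X$ along the slopes $\mu_i+k_i\lambda_i$. By Goodman–Fried surgery [Fr, Sh], the resulting manifold $N_1$ carries a transitive Anosov flow, orbit equivalent to the original one away from the surgered orbits. The fillings impose exactly the relations $k_i[\gamma_i]=0$. Hence $H_1(N_1;\mathbb Z)\cong T$, and the coorientation homomorphism corresponds to $\chi$.

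*Step 3: drilling.* Choose $c\subset N_1$ as in Lemma 5.3. Its exterior $M$ has a veering triangulation, whose edge-orientation homomorphism is the restriction of $\chi$. Since $c$ bounds a surface, its meridian generates an infinite cyclic direct summand of $H_1(M;\mathbb Z)$, with quotient $H_1(N_1;\mathbb Z)$. So $b_1(M)=1$, and $T_M$ maps isomorphically onto $T$. ∎

**Corollary 5.5.** *A finite abelian group $T$ occurs as $T_M$ for a veering triangulation with $\Theta_{\mathcal V}\ne\Delta_M(\pm h_1,\dots,\pm h_r)$ for all signs if and only if $T$ has an element of order four.*

*Proof.* Necessity is Theorem 4.3. If $T$ has an element of order four, it has a nontrivial sign character which is trivial on $T[2]$. Apply Theorem 5.4 and then Theorem 5.2(1). ∎

**Example 5.6.** Let $S$ be the four-punctured sphere $(\mathbb R^2-\frac12\mathbb Z^2)/(\mathbb Z^2\rtimes\{\pm1\})$. For $k\geq1$ the map
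$$x\mapsto B_kx+\begin{pmatrix}0\\1/2\end{pmatrix},\qquad B_k=\begin{pmatrix}1&1\\2k&2k+1\end{pmatrix},$$
induces a fully-punctured pseudo-Anosov map of $S$ which permutes the punctures cyclically. Its mapping torus has first homology $\mathbb Z\oplus\mathbb Z/4$ and $\Delta_M=t^3+t^2+t+1$.

The orientation cover of $S$ is a punctured torus, and the monodromy acts on its anti-invariant homology by $B_k$. Hence $\Theta_{\mathcal V}=t^2-(2k+2)t+1$. So in the presence of 4-torsion, infinitely many taut polynomials can share one Alexander polynomial and one homology group.

## 6. Dehn filling veering triangulations

Let $N$ be a Dehn filling of $M$ with $b_1(N)>0$, along slopes $\mu_j$ with core curves $\ell_j$. Let $i_*:H_M\to H_N$ be the induced map and $\pi_N=i_*\circ\pi$. We also write $\pi_N$ for the projections to $H_N$ from the fundamental groups of partial fillings.

Call $j$ *even* if $\omega(\mu_j)=1$ and *odd* otherwise. Let $N^\circ$ be obtained by filling only the even slopes, so that $\omega$ extends to $N^\circ$. The double cover of $M$ defined by $\omega$ extends to a double cover $\widehat N\to N$ branched over the odd cores.

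If $\omega$ does not factor through $H_N$, then $\widehat N$ is connected and $\pi_1(\widehat N)\to H_N$ is onto. We denote the untwisted Alexander polynomial of this epimorphism by $\widehat\Delta_N$.

**Theorem 6.1.** *Put $\alpha=\omega\otimes\pi_N$. For every Dehn filling with $b_1(N)>0$,*
$$i_*(\Theta_{\mathcal V})=i_*(\delta^{\omega\otimes\pi})\cdot\tau^\alpha(N^\circ)\cdot\prod_{j\ \mathrm{even}}\big([\ell_j]-\omega(\ell_j)\big).\tag{6.2}$$

1. *If $\omega$ does not factor through $H_N$, then*
$$i_*(\Theta_{\mathcal V})=\Delta^\alpha_{N^\circ}\prod_{j\ \mathrm{even}}\big([\ell_j]-\omega(\ell_j)\big)\qquad\text{and}\qquad\Delta_N\cdot\Delta_{N^\circ}^\alpha=\widehat\Delta_N .$$
2. *If $b_1(N)\ge2$, then $i_*(\Theta_{\mathcal V})\equiv\Delta_N\prod_j([\ell_j]-1)\pmod 2$.*

If $\omega$ factors through $H_N$, then $N^\circ=N$. In that case (6.2) and (T1) give the filling formulas of [P1, Theorem 6.3], with no assumption on the cores. The case $N=M$ of (1) is [P1, Proposition 5.21]. The proof uses only (1.1), so it applies equally to the flows of Corollary 3.3.

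*Proof.* Choose a generator $x_m$ in (T3) with $\pi_N(x_m)\neq1$. Apply $i_*$ to the identity (T3) for $\omega\otimes\pi$, and compare the result with (T3) for $\alpha$. Using (1.1) and (T1) we obtain
$$i_*(\Theta_{\mathcal V})=i_*(\delta^{\omega\otimes\pi})\,\tau^\alpha(M).\tag{6.3}$$
We claim that
$$\tau^\alpha(M)=\tau^\alpha(N^\circ)\prod_{j\ \mathrm{even}}(\alpha(\ell_j)-1).\tag{6.4}$$
If no factor in the product vanishes, the even solid tori and their boundaries are acyclic over $Q$, and the claim follows from (T2).

If $\alpha(\ell_j)=1$ for an even $j$, then $\alpha$ is trivial on that boundary torus, so $H_2(\partial M;Q)\ne0$. This group injects into $H_2(M;Q)$, because $H_3(M,\partial M;Q)\cong H^0(M;Q)=0$. So both sides of (6.4) vanish. This proves (6.2).

(1) Here $\delta^\alpha=1$. Also $\delta^{\omega\otimes\pi}=1$, for otherwise $b_1(M)=1$, the map $i_*$ would be an isomorphism, and $\omega$ would factor through $H_N$. This gives the first formula.

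For the second, take a cell structure on $N$ in which each odd solid torus $V_j$ is the mapping cylinder of $\partial V_j\to\ell_j$. Lift it to $\widehat N$, and let $\iota$ be the covering involution. With coefficients in $\mathbb Z[H_N]$ we have an exact sequence
$$0\to C^-\to C(\widehat N)\to C(N)\to0 .$$
The kernel $C^-$ has a basis of chains $\hat c-\iota\hat c$, one for each cell $c$ outside the branch locus. Together with one lift of each cell of $N$, these chains form a basis unimodularly equivalent to the cellular basis of $C(\widehat N)$.

The cells of $N^\circ$ span a subcomplex of $C^-$ isomorphic to $C(N^\circ;\alpha)$. The quotient is the sum of the complexes $C(\partial V_j;\alpha)$ over odd $j$, shifted by one degree. Each of these has torsion $1$, since $\alpha(\mu_j)=-1$. So $C^-$ has torsion $\tau^\alpha(N^\circ)=\Delta^\alpha_{N^\circ}$.

Over $Q$ the involution splits the sequence, so the middle term is acyclic exactly when both outer terms are. In all cases, then,
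$$\tau(\widehat N)=\tau(N)\,\Delta_{N^\circ}^\alpha.$$
The denominators in (T1) are the same for $\widehat N$ and $N$, and the second formula follows.

(2) Now $\delta^{\omega\otimes\pi}=\delta^\alpha=\delta^{\pi_N}=1$. By (6.3) and (T3),
$$\det\alpha(A_m)=i_*(\Theta_{\mathcal V})\,(\alpha(x_m)-1).$$
The argument for (6.4), with the trivial character in place of $\omega$, gives
$$\det\pi_N(A_m)=\Delta_N\prod_j([\ell_j]-1)\cdot(\pi_N(x_m)-1).$$
The two matrices agree modulo two. Cancel $\pi_N(x_m)-1$ in the domain $(\mathbb Z/2)[H_N]$. ∎

## 7. Consequences for the Teichmüller polynomial and fibred faces

Let $F$ be a fibred face of a compact oriented hyperbolic 3-manifold $N$. Let $\ell_j$ be the singular orbits, oriented by the flow, with $p_j$ prongs. Their exterior $M$ has a layered veering triangulation $\mathcal V$, and $\omega(\mu_j)=(-1)^{p_j}$.

### 7.1. The Teichmüller polynomial and the Alexander polynomial

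**Corollary 7.1.** *If $\omega$ does not factor through $H_N$, then*
$$\Theta_F=\frac{\widehat\Delta_N}{\Delta_N}\prod_{p_j\ \mathrm{even}}\big([\ell_j]-\omega(\ell_j)\big).$$
*If $b_1(N)\ge2$, then $\Theta_F\equiv\Delta_N\prod_j([\ell_j]-1)\pmod2$ for every $F$.*

*Proof.* By definition, $\Theta_F$ is the order of the module of transversals in the maximal free abelian cover of $N$. So $\Theta_F=\Delta_M^\alpha$ by Theorem 3.1. Under either hypothesis $\delta^\alpha=\delta^{\omega\otimes\pi}=1$, and (6.3) gives $\Theta_F=i_*(\Theta_{\mathcal V})$. Since $N$ fibres, $\Delta_N\ne0$. Apply Theorem 6.1. ∎

In particular, if there are singular orbits and all have an odd number of prongs, then $\Theta_F=\widehat\Delta_N/\Delta_N$. Branching is needed here. McMullen proved that, in the presence of an odd-pronged interior singularity, the stretch factor is not attained on the homology of any finite unbranched cover of the fibre [M3].

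### 7.2. Orientable fibred classes

Let $e(F)\in H^2(N;\mathbb Z)$ be the Euler class of the plane field tangent to the fibres. Let $\ell_j^*\in H^2(N;\mathbb Z)$ be the class dual to $\ell_j$.

**Theorem 7.2.** *The open cone over $F$ contains an orientable fibred class if and only if every $p_j$ is even and*
$$e(F)+\sum_j\Big(\frac{p_j}2-1\Big)\ell_j^*=0\quad\text{in }H^2(N;\mathbb Z).$$
*If $H_1(N;\mathbb Z)$ has no element of order four, this equation can be replaced by*
$$\sum_{4\mid p_j}[\ell_j]=0\quad\text{in }H_1(N,\partial N;\mathbb Z/2).$$

*Proof.* By Lemma 5.1, an orientable class exists exactly when $\omega$ factors through $H_N$. This requires every $p_j$ to be even. Assume so. Then $\omega$ extends to $N$, and the condition becomes $\beta\omega=0$.

View the tangent planes of the fibres as a complex line bundle $P$. Over $M$ it contains the unstable line field $L$. Along $\mu_j$ this field turns through the angle $(2-p_j)\pi$, relative to a trivialisation over the meridian disc.

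Let $E$ be a complex line bundle with a section $s$ which is nonzero on $M$ and has winding number $p_j/2-1$ along $\mu_j$. Then $c_1(E)=\sum(p_j/2-1)\ell_j^*$. The real line bundle $L\otimes\mathbb Rs\subset P\otimes E$ has zero total turning along each $\mu_j$. It therefore extends over the solid tori, and the extension has $w_1=\omega$. As in Lemma 4.1,
$$\beta\omega=c_1(P\otimes E)=e(F)+\sum_j\Big(\frac{p_j}2-1\Big)\ell_j^* .$$
This proves the first assertion.

Reduce modulo two. As $N$ is parallelisable, $e(F)$ reduces to zero, so $\omega^2=\sum_{4\mid p_j}\ell_j^*$. Now $\beta\omega=0$ always implies $\omega^2=0$. Without elements of order four the converse holds, by the argument for Theorem 4.3(3). ∎

In particular, suppose that $H_1(N;\mathbb Z)$ has no element of order four. Then the cone over every fully-punctured fibred face contains an orientable class, and its Teichmüller polynomial is $\Delta_N$ up to signs of variables. When $b_1(N)\geq2$, [P1, Corollary 7.6] shows that every such face is also a face of the Alexander norm ball.
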